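# Discreteness of the Ehrenfest Time and Weak Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the weak localization correction for a dilute random array of antidots with radius $a$ and mean free path $l=v\tau$. The result holds beyond the diffusion approximation and throughout the crossover from quantum disorder to quantum chaos. The Ehrenfest time turns out to count collisions. For $\ln(l/a)\gg1$ the correction is multiplied by $(1-2i\omega\tau)^{-m}$, where $m$ is the integer part of $\ln(ka)/\ln(l/a)$ and $k$ is the Fermi wave number. We also find the shape of the steps between successive $m$, and a formula that needs no large logarithm. The log-normal law of Aleiner and Larkin follows in the limit of low frequency and many collisions, with both of its parameters determined.

## I. INTRODUCTION

An electron moving among randomly placed impenetrable disks (antidots) is described by three lengths: the inverse wave number $1/k$, the antidot radius $a$, and the mean free path $l=v\tau=1/2na$, where $n$ is the density of antidots. We consider a dilute array of large antidots, $1/k\ll a\ll l$, and write

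$$
\epsilon=a/l,\qquad \kappa=ka^2/l,\qquad z=1-2i\omega\tau .\tag{1.1}
$$

Aleiner and Larkin (AL) [1] distinguished two regimes:

i) Quantum disorder, $\kappa\ll1$, where diffraction fills the shadow of an antidot before the next collision.

ii) Quantum chaos, $\kappa\gg1$, where the electron follows a classical trajectory between collisions.

They showed that in the second regime the weak localization (WL) correction at frequency $\omega$ acquires the factor

$$
\Gamma(\omega)=\exp\left(2i\omega t_E-\frac{2\omega^2\lambda_2t_E}{\lambda^2}\right).\tag{1.2}
$$

Here $\lambda$ is the Lyapunov exponent, $\lambda_2$ measures its fluctuations, and $t_E\simeq\lambda^{-1}\ln ka$ is the Ehrenfest time.

The delay by $t_E$ was later derived without the auxiliary impurities used by AL, and was extended to other systems [2–6]. These theories assume $t_E\gg\tau$, describe times much longer than $\tau$, and fix $t_E$ with logarithmic accuracy. Calculations beyond the diffusion approximation, such as Ref. [7], concern quantum disorder. We know of no result for $\omega\tau\sim1$ in the chaotic regime, or for the WL correction across the crossover between the two regimes.

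In this paper we solve both problems for the dilute array. We calculate the magnetoconductivity $\Delta\sigma=\sigma(B,\omega)-\sigma(0,\omega)$ for magnetic lengths $l_B\gtrsim l$, and find

$$
\Delta\sigma=-\frac{se^2}{\pi\hbar}\,\frac{D\,c(0)}{(1-i\omega\tau_{tr})^2}\,\Gamma(\omega).\tag{1.3}
$$

Here $s=2$, $\tau_{tr}=3\tau/4$ and $D=v^2\tau_{tr}/2$. The quantity $c(0)$ is the field-dependent part of the Boltzmann probability of return with reversed velocity, Eq. (3.3). The function $\Gamma$ is obtained for all $\kappa$ and all $\omega\tau$ in Sec. IV.

For $\ln(l/a)\gg1$ this function is a staircase:

$$
\boxed{\;\Gamma(\omega)=\frac{1}{(1-2i\omega\tau)^{m}},\qquad m=\left\lfloor\frac{\ln ka}{\ln(l/a)}\right\rfloor\;}\tag{1.4}
$$

provided that the ratio of logarithms stays away from the integers. Quantum disorder is the plateau $m=0$, and quantum chaos splits into the plateaus $m=1,2,\dots$.

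For $\kappa\gg1$ and arbitrary $\ln(l/a)$, the function $\Gamma$ is the contour integral (5.6). At low frequency and long Ehrenfest time it reduces to Eq. (1.2), with

$$
\lambda=\frac{\Lambda}{\tau},\qquad \lambda_2=\frac{(\Lambda-1)^2+\pi^2/12}{\tau},\qquad t_E=\frac{\ln\kappa}{\lambda},\tag{1.5}
$$

where $\Lambda=\ln(l/a)+1-\gamma_E$ and $\gamma_E$ is Euler's constant. The value of $\lambda$ is the known classical one [8].

The calculation is a diagrammatic one, to leading order in $a/l$ and $1/ka$. It is not a mathematical theorem about the Schrödinger operator. The omitted terms are specified in Sec. III B.

Section II explains Eq. (1.4) qualitatively. Section III expresses the correction through one and two antidots, and Sec. IV performs the disorder average. The function $\Gamma$ is analyzed in Sec. V. The relation to earlier work is discussed in the Conclusion.

## II. QUALITATIVE DISCUSSION

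WL comes from two paths that traverse a loop in opposite directions. The loop is attached to the rest of the path by a stem, which the electron passes twice. The loop can open only after the wave has spread over more than one antidot.

A wave leaving an antidot has the angular uncertainty $1/ka$. After one flight it is uncertain by $l/ka$ in position. If this is less than $a$, the wave is reflected from a single antidot, which acts as a convex mirror and multiplies the angular spread by $l/a$. After $j$ flights the uncertainty is therefore

$$
\delta y_j\sim\frac{a}{ka}\left(\frac la\right)^{j}.\tag{2.1}
$$

It stays below $a$ for exactly $m$ flights, with $m$ given by Eq. (1.4).

Each of these flights is made twice, and its duration $t$ is exponentially distributed. It thus contributes $\langle e^{2i\omega t}\rangle=1/z$, and the product is $z^{-m}$.

Exponential growth at a constant rate would make the delay a smooth function of $\ln ka$. In a dilute array the growth comes in a few large jumps, and a moderate change of $ka$ does not alter their number. Also, the delay fluctuates mainly because the flight times do. Its distribution is then a gamma distribution, which becomes Gaussian only for $m\gg1$.

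This argument fixes neither the prefactor nor the steps, and the derivation below does not rely on it.

## III. WEAK LOCALIZATION IN THE ANTIDOT ARRAY

We put $\hbar=1$ and take $\operatorname{Im}\omega\ge0$, $\omega\ne0$. The antidot centers have Poisson statistics. The conductivity is $\sigma=se^2\nu D(\omega)$, where $\nu=k/2\pi v$ is the density of states and $D(\omega)$ is $\langle\operatorname{Tr}v_xG^Rv_xG^A\rangle/2\pi\nu$ per unit area.

### A. Basic quantities

Near an antidot we describe waves of unit flux by functions of the direction $\theta$. The conjugate angular momentum $\ell$ gives the impact parameter $y=\ell/k\equiv au$. The antidot acts by the matrix $S=e^{2i\delta_\ell}$.

For $ka\gg1$, the difference $2(\delta_{\ell+1}-\delta_\ell)$ is the classical deflection angle. It equals $\vartheta(u)=2\arccos u$ for $|u|<1$ and zero otherwise, modulo $2\pi$. The deflection angle has the distribution $P(\vartheta)=\frac14|\sin(\vartheta/2)|$.

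The change of the current in a collision is described by the operator

$$
J=Se^{i\theta}S^\dagger-e^{i\theta}=e^{i\theta}h_\ell,\qquad h_\ell=e^{2i(\delta_{\ell+1}-\delta_\ell)}-1.\tag{3.1}
$$

For $ka\gg1$, $h_\ell$ becomes $h(u)=-2(1-u^2)+2iu\sqrt{1-u^2}$ inside the disk and zero outside. The transport time is given by

$$
\sum_\ell|h_\ell|^2=\frac{2k}{nv\tau_{tr}}=\frac{16}{3}ka.\tag{3.2}
$$

The ladder attached to a current vertex solves the Boltzmann equation. It supplies the incoming waves with the density matrix $f=f_0\cos\theta$, where $f_0=v\tau_{tr}/(1-i\omega\tau_{tr})$.

The ladder in the loop (the Cooperon) is a sum over closed polygons $0,\mathbf r_1,\dots,\mathbf r_N$. Let $\mathbf r_1$ and $\mathbf r_N$ run along two rays from the origin that form the angle $\phi$. The field-dependent part of the Cooperon is

$$
c(\phi)=\frac{2\pi}{v}\sum_{N\ge2}\int\frac{dr_1dr_N}{l^2}\prod_{i=2}^{N-1}\frac{d^2r_i}{l}\;
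\frac{\prod_{i=1}^{N}P(\vartheta_i)}{\prod_{i=1}^{N-1}|\mathbf r_{i+1}-\mathbf r_i|}\,
e^{-(1-i\omega\tau)\mathcal L/l}\left[\cos\frac{2\mathcal A}{l_B^2}-1\right].\tag{3.3}
$$

Here $\mathcal L$ is the perimeter, $\mathcal A$ is the algebraic area, and $\vartheta_i$ are the deflection angles. The sine of the magnetic phase drops out of $\sigma_{xx}$ by mirror symmetry. Self-retracing paths enclose no area and do not contribute.

The function $c(\phi)$ is even. It is Hölder continuous, since the integrand has only integrable singularities at coinciding vertices. In units of $1/vl$ it depends only on $\omega\tau$ and $l/l_B$. For $|\omega|\tau\ll1$ and $l_B\gg l$ it becomes isotropic and takes the familiar form [9]

$$
c=-\frac{1}{4\pi D}\left[\psi\Big(\frac12+\frac1{4x}\Big)+\ln4x\right],\qquad x=\frac{D}{-i\omega l_B^2}.\tag{3.4}
$$

We will need one exact property of Eq. (3.3):

$$
(1-i\omega\tau)\,c(0)=\int d\vartheta\,P(\vartheta)\,c(\vartheta).\tag{3.5}
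$$

To derive it, put $\phi=0$. The term $N=2$ then vanishes with the area. For $N\ge3$ the points $\mathbf r_1$ and $\mathbf r_N$ lie on one ray. Suppose that $r_1<r_N$, and move the origin to $\mathbf r_1$. What remains is a polygon with one vertex fewer, the same area, and the opening angle $\vartheta_1$. The removed segment is passed twice and gives $\int(dr_1/l)\,e^{-2(1-i\omega\tau)r_1/l}=1/[2(1-i\omega\tau)]$. The case $r_1>r_N$ gives the same amount, and Eq. (3.5) follows.

### B. Quantum correction in terms of one and two antidots

Take a diagram with one loop, and cut the retarded and advanced paths inside the loop. Reverse the two parts that lead to the second current vertex. This gives four lines, $1,1^*,2,2^*$, all running towards the loop. The star marks an advanced line.

Near the vertices the lines are paired as $(11^*)(22^*)$, which we call "in". These pairs carry $f$ and $-f$, because reversal changes the sign of the current. In the loop they are paired as $(12^*)(21^*)$, which we call "out".

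With Poisson statistics, each antidot enters a diagram with the weight $n\,d\mathbf R$. The sum over all ways of attaching it to the lines is $S\otimes S^*\otimes S\otimes S^*-1$. Let $\mathcal S_1$ and $\mathcal S_2$ be the action of the antidot on the two pairs of either pairing. Then this sum equals

$$
\mathcal S_1\mathcal S_2-1=(\mathcal S_1-1)+(\mathcal S_2-1)+(\mathcal S_1-1)(\mathcal S_2-1).\tag{3.6}
$$

The first two terms build independent ladders, whose product we call $\mathcal G_{in}$ or $\mathcal G_{out}$. The last term couples the pairs. We denote its integral over $n\,d\mathbf R$ by $W_{in}$ or $W_{out}$.

The full propagator of the four lines obeys both $\mathcal G=\mathcal G_{in}+\mathcal GW_{in}\mathcal G_{in}$ and $\mathcal G=\mathcal G_{out}+\mathcal G_{out}W_{out}\mathcal G$. Hence

$$
\mathcal G=\mathcal G_{in}+\mathcal G_{out}W_{in}\mathcal G_{in}+\mathcal G_{out}W_{out}\,\mathcal G\,W_{in}\mathcal G_{in}.\tag{3.7}
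$$

Every diagram is counted once. It is classified by the first antidot that couples the incoming pairs, and by the last subsequent antidot, if any, that couples the outgoing pairs. The first term of Eq. (3.7) contains no loop.

We now close the lines. Let $X$ and $Y$ be the density matrices of the two pairs as they leave an antidot. Let $t_{\alpha\beta}$ be the amplitude to leave in channel $\beta$ and return in the time reverse of channel $\alpha$. The contribution to $D(\omega)$ is $\operatorname{Tr}[Y^TtXt^\dagger]/2\pi\nu$.

A channel corresponds to $k\,dy\,d\theta/2\pi=1$, and thus to the flux measure $v/k=1/2\pi\nu$. The field-dependent part of $\langle t_{\alpha\beta}t^*_{\beta\alpha}\rangle$ is therefore $c(\theta_\alpha-\theta_\beta)/2\pi\nu$. Writing $c(\phi)=\sum_rc_re^{ir\phi}$ and $E_r=e^{ir\theta}$, we find that the loop gives

$$
(2\pi\nu)^{-2}\sum_rc_r\operatorname{Tr}\big[E_rXE_r^\dagger Y\big].
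$$

The vertex $W_{in}$ replaces $f$ by $SfS^\dagger-f$ in both pairs. After averaging over the direction of the current, this amounts to $X\otimes Y=-\frac12f_0^2\,J\otimes J^\dagger$. The vertex $W_{out}$ replaces $E_r$ by $K_r=S^\dagger E_rS-E_r$. The last two terms of Eq. (3.7) become

$$
\Delta D=-\frac{nf_0^2}{2(2\pi\nu)^2}\,(I_1+I_2),\tag{3.8}
$$

$$
I_1=\sum_rc_r\operatorname{Tr}\big[E_rJE_r^\dagger J^\dagger\big],\tag{3.9}
$$

$$
I_2=n\int d\mathbf R'\sum_rc_r\Big\langle e^{2i\omega T}\operatorname{Tr}\big[K_r\,VJV^\dagger\,K_r^\dagger\,VJ^\dagger V^\dagger\big]\Big\rangle.\tag{3.10}
$$

Here $V$ propagates the wave through the array from the antidot at the origin to the antidot at $\mathbf R'$, and $T$ is the flight time. The second term is an out-of-time-order correlator of the two antidots.

The approximations are as follows.

1. Collisions are treated as instantaneous, which is accurate to order $\epsilon$.
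2. We omit diagrams in which lines separate by much more than $a$ and then meet at one antidot again. Such a return costs a factor $\epsilon$, up to logarithms. A second loop costs $1/kl$. Thus all four lines in Eq. (3.10) are reflected by the same intermediate antidots.
3. The field is kept only in the loop. Between the two antidots the lines enclose an area of order $al\ll l_B^2$ at most.

The classical magnetoconductivity is negligible in these fields, where the cyclotron frequency satisfies $\omega_c\tau\lesssim1/kl$. Its largest part is the memory effect of relative size $\epsilon(\omega_c\tau/\epsilon)^2$ [10]. This is smaller than the WL term by a factor $1/ka$.

Errors of order $\epsilon$ accumulate along the stem, so we require $\epsilon\,t_E/\tau\ll1$, up to logarithms. All these are absolute errors in $\Gamma$.

## IV. AVERAGED QUANTUM CORRECTIONS

### A. Contribution of one antidot

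In the angle representation, Eq. (3.9) reads

$$
I_1=\int\frac{d\phi}{2\pi}\,c(\phi)\Big|\sum_\ell h_\ell e^{i\ell\phi}\Big|^2.\tag{4.1}
$$

As a check, consider a weak scatterer. Then $h_\ell=2i(\delta_{\ell+1}-\delta_\ell)$, and the weight in Eq. (4.1) is proportional to $(1-\cos\phi)$ times the differential cross section. This is the known combination of backscattering and nonbackscattering terms [1,7].

For a large antidot, $h_\ell$ is a function of $\ell/ka$, so the weight is concentrated at $|\phi|\lesssim1/ka$. Equation (3.2) gives $I_1=\frac{16}{3}ka\,c(0)$. Substituting this into Eq. (3.8), we obtain Eq. (1.3) with

$$
\Gamma=1+I_2/I_1.\tag{4.2}
$$

### B. Contribution of two antidots

A route from the first antidot to the last is specified by its initial direction $\theta$, the free paths $lt_0,\dots,lt_j$, and the impact parameters $au_1,\dots,au_j$ of $j\ge0$ intermediate reflections.

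Changing $\theta$ by $d\theta$ displaces the end of the ray by $\mathcal M_j\,d\theta$. Each mirror has the optical power $2/(a\sqrt{1-u_i^2})$, which is much larger than $1/l$. To leading order in $\epsilon$,

$$
\mathcal M_j=lt_0\prod_{i=1}^j\frac{2t_i}{\epsilon\sqrt{1-u_i^2}},\qquad \kappa_j\equiv\frac{ka^2}{\mathcal M_j}.\tag{4.3}
$$

We have $d\mathbf R'=\mathcal M_j\,d\theta\;l\,dt_j$ for the last antidot and $d\mathbf R_i=l\,dt_{i-1}\;a\,du_i$ for the intermediate ones. The sum over routes therefore has the measure

$$
n\,d\mathbf R'\prod_{i=1}^jn\,d\mathbf R_i=\frac{\mathcal M_j}{2a}\,d\theta\prod_{i=0}^jdt_i\prod_{i=1}^j\frac{du_i}{2}.\tag{4.4}
$$

**Phase.** Let $y$ and $y'$ be the transverse coordinates at the first and last antidots. The paraxial propagator has $|V(y',y)|^2=k/2\pi\mathcal M_j$. Its phase is $-kyy'/\mathcal M_j$ plus terms that depend on $y$ or $y'$ alone.

A route fixes the directions to within $\epsilon$. The operators $J$ and $K_r$ thus act as multiplication by functions of the impact parameter. In the trace (3.10), the four lines join two points $y_{1,2}$ to two points $y'_{1,2}$ in all four ways. The terms that depend on one coordinate cancel, leaving

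$$
e^{-i\kappa_j\xi\eta},\qquad \xi=\frac{y_1-y_2}{a},\qquad \eta=\frac{y_1'-y_2'}{a}.
$$

**Vertices.** Integration over the mean positions of the two points gives $\frac{16}{3}F(\xi)$ at the first antidot and $2c(0)H(\eta)$ at the last, where

$$
F(\xi)=\frac{3}{16}\operatorname{Re}\int du\,h(u+\xi)h^*(u),\tag{4.5}
$$

$$
H(\eta)=\frac{1}{2c(0)}\int du\,\big[c(\vartheta'-\vartheta)-c(\vartheta')-c(\vartheta)+c(0)\big],\tag{4.6}
$$

with $\vartheta=\vartheta(u)$ and $\vartheta'=\vartheta(u+\eta)$. Since $H$ is even, only the real part, which is even in $\xi$, is needed in Eq. (4.5). Both functions vanish when the modulus of the argument exceeds 2. Equations (3.2) and (3.5) give

$$
F(0)=1,\qquad H(0)=2i\omega\tau=1-z.\tag{4.7}
$$

**Shadows.** For $\kappa\gg1$ the Fresnel width $\sqrt{l/k}$ is much smaller than $a$, and the other antidots act through their geometrical shadows. The four rays survive with probability $e^{-nA}$, where $A$ is the area within a distance $a$ of them.

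During the first flight the width of the bundle decreases linearly from $a|\xi|$ to zero. During the last flight it grows linearly from zero to $a|\eta|$. In between it is smaller by a factor $\epsilon$. For $j=0$ the two linear terms add. In all cases

$$
nA=T_j+\frac{t_0|\xi|+t_j|\eta|}{4},\qquad T_j=\sum_{i=0}^jt_i.\tag{4.8}
$$

We now collect these factors. The prefactor is

$$
2\pi\cdot\frac{\mathcal M_j}{2a}\cdot\Big(\frac{\kappa_j}{2\pi}\Big)^2\cdot\frac{16}{3}\cdot2c(0)=I_1\,\frac{\kappa_j}{2\pi}.
$$

Consequently

$$
\Gamma=1+\sum_{j\ge0}\Phi_j,\tag{4.9}
$$

$$
\Phi_j=\Big\langle e^{(1-z)T_j}\,\frac{\kappa_j}{2\pi}\int d\xi\,d\eta\;F(\xi)H(\eta)\,e^{-i\kappa_j\xi\eta-(t_0|\xi|+t_j|\eta|)/4}\Big\rangle.\tag{4.10}
$$

From here on, the brackets denote the average over independent variables $t_i$ with density $e^{-t}$ and $u_i$ uniform in $(-1,1)$.

The oscillating integral can be removed. Being an autocorrelation function, $F$ is the Fourier transform of a probability density, namely

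$$
w(p)=\frac{3}{8\pi}\,\frac{16j_1^2(p)+\pi^2J_2^2(p)}{p^2},\tag{4.11}
$$

where $j_1$ and $J_2$ are the spherical and ordinary Bessel functions. Thus $F(\xi)e^{-t_0|\xi|/4}$ is the mean of $e^{ip\xi}$. Here $p$ is the sum of a variable with density $w$ and an independent Cauchy variable of width $t_0/4$. Including $p$ in the average and integrating over $\xi$, we get

$$
\boxed{\;\Phi_j=\Big\langle e^{(1-z)T_j}\,H(\eta_j)\,e^{-t_j|\eta_j|/4}\Big\rangle,\qquad \eta_j=\frac{p\,t_0}{\kappa}\prod_{i=1}^j\frac{2t_i}{\epsilon\sqrt{1-u_i^2}}\;}\tag{4.12}
$$

The quantity $p/ka$ is the diffraction angle of Sec. II, and $a\eta_j$ is the displacement it causes at the last antidot. Its distribution has been derived, so no regularization is left to adjust.

### C. Diffraction on the straight route

For $\kappa\lesssim1$ the shadows are not sharp and Eq. (4.8) fails. In this range only $j=0$ contributes, as shown in the Appendix.

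A wave that passes an antidot without reflection sees a black screen of width $2a$. The average over the screens damps the product of the four lines at the rate $n$ times the length of the union of their four shadows.

This rate is invariant under a common shift of the lines. The sum of the retarded coordinates therefore stays equal to that of the advanced ones, and the lines can be placed at $a(\pm\xi\pm\eta)/2$. In units of $1/l$ the rate is

$$
U(\xi,\eta)=1+\min\big(|\xi|,|\eta|,2\big)+\tfrac12\min\big(\big||\xi|-|\eta|\big|,2\big).\tag{4.13}
$$

The paraxial equation for the product of the four lines is

$$
\partial_t\Psi=\Big(\frac i\kappa\,\partial_\xi\partial_\eta-U\Big)\Psi,\qquad \Psi(0;\xi,\eta)=F(\xi)\delta(\eta).\tag{4.14}
$$

In terms of its solution,

$$
\Phi_0=\int_0^\infty dt\,e^{(1-z)t}\int d\eta\,H(\eta)\,\Psi(t;0,\eta).\tag{4.15}
$$

For $\kappa\gg1$ one may integrate $U$ along straight rays, which returns Eq. (4.10) with $j=0$. Equations (4.9), (4.12) and (4.15) thus determine $\Gamma$ for every $\kappa$.

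## V. RENORMALIZATION FUNCTION

### A. Plateaus and steps

Fix $\omega\tau$, $l/l_B$ and an integer $m\ge0$. Let $\epsilon\to0$ in such a way that

$$
ka\,\epsilon^{m}\to\infty,\qquad ka\,\epsilon^{m+1}\to0.\tag{5.1}
$$

The function $H$ does not change in this limit.

For $j<m$, the variable $\eta_j$ is a fixed random variable divided by $ka\,\epsilon^{j+1}$, so it tends to zero. The integrand in Eq. (4.12) is bounded, and $H$ is continuous. Hence

$$
\Phi_j\to H(0)\big\langle e^{(1-z)T_j}\big\rangle=(1-z)\,z^{-j-1}.\tag{5.2}
$$

For $j\ge m$, the bound (A2) shows that the sum of all $|\Phi_j|$ is at most a constant times $(ka\,\epsilon^{m+1})^\beta$ with $\beta>0$. It tends to zero. The remaining sum telescopes:

$$
\Gamma\to1+(1-z)\sum_{j=0}^{m-1}z^{-j-1}=z^{-m}.\tag{5.3}
$$

This is Eq. (1.4). The identity (3.5) is what makes successive terms cancel. It ensures that on every plateau $\Gamma$ is independent of the field and equals unity at $\omega=0$.

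If instead $ka\,\epsilon^{m+1}$ stays of order unity, the same argument gives

$$
\Gamma=z^{-m}+\Phi_m .
$$

This is the profile of the step from $z^{-m}$ to $z^{-m-1}$. The first step, at $\kappa\sim1$, is given by Eq. (4.15), and the later ones by Eq. (4.12).

In the time domain, the response on a plateau $m\ge1$ is that of quantum disorder convolved with

$$
\frac{t^{m-1}e^{-t/2\tau}}{(m-1)!\,(2\tau)^m}.
$$

At high frequency $\Gamma$ decreases as $\omega^{-m}$, whereas an extrapolation of Eq. (1.2) would give a Gaussian.

### B. Arbitrary $\ln(l/a)$

For $\kappa\gg1$ the series (4.9) can be summed. In this range $1+\Phi_0=1/z$ by Eq. (5.2). For $j\ge1$ we insert into Eq. (4.12) the Mellin representation

$$
H(\eta)e^{-t|\eta|/4}=\int\frac{dq}{2\pi i}\,|\eta|^q\int_0^2\frac{d\eta'}{\eta'^{\,1+q}}\,H(\eta')e^{-t\eta'/4},\qquad \operatorname{Re}q=-\tfrac12 .
$$

The average then factorizes over the flights. We write $q!$ for Euler's gamma function of $1+q$, and define

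$$
\mu(q)=\Big(\frac2\epsilon\Big)^{q}\frac{\sqrt\pi}{2}\,\frac{(-q/2)!}{\big((1-q)/2\big)!},\qquad \rho(q)=\frac{q!\,\mu(q)}{z^{1+q}},\tag{5.4}
$$

$$
\hat F(q)=q!\int_0^2\frac{F(\xi)\,d\xi}{[\xi(z+\xi/4)]^{1+q}},\tag{5.5}
$$

with the same definition for $\hat H$.

Each mirror contributes $\langle(2/\epsilon\sqrt{1-u^2})^q\rangle=\mu(q)$. An intermediate flight together with its mirror contributes $\rho(q)$, and the last flight with its mirror contributes $\mu\hat H$.

For the first flight we use

$$
|p|^q=-\frac2\pi\,q!\,\sin\frac{\pi q}{2}\int_0^\infty\frac{\cos p\xi}{\xi^{1+q}}\,d\xi ,
$$

which gives $\langle e^{(1-z)t_0}|pt_0|^q\rangle=-\frac2\pi q!\sin(\pi q/2)\hat F(q)$.

On the contour $|\rho|\le\sqrt{\pi\epsilon/2}<1$, so the geometric series in $j$ converges. The result is

$$
\boxed{\;\Gamma=\frac1z+\int_{-1/2-i\infty}^{-1/2+i\infty}\frac{dq}{2\pi i}\,\frac{\mathcal N(q)\,\kappa^{-q}}{1-\rho(q)},\qquad \mathcal N=-\frac2\pi\,q!\,\sin\frac{\pi q}{2}\;\mu\,\hat F\hat H\;}\tag{5.6}
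$$

The integral converges exponentially. The first-flight factor is bounded on vertical lines, and $\hat H$ decays exponentially because $|\arg z|<\pi/2$. Equation (5.6) requires $\epsilon\ll1$ and $\kappa\gg1$, but neither logarithm has to be large.

### C. Long Ehrenfest time and the log-normal limit

Since $F$ and $H$ are Hölder continuous, their transforms continue into a strip $0\le\operatorname{Re}q\le q_*$ with $q_*>0$. The only singularity is a pole at $q=0$, where

$$
\hat F\simeq-\frac1{zq},\qquad \hat H\simeq\frac{z-1}{zq}.
$$

The integrand of Eq. (5.6) behaves there as $1/zq$. When the contour is moved to the right, this pole cancels the term $1/z$ exactly. The cancellation is a check of the calculation, because it makes $\Gamma$ vanish for $\hbar\to0$ at $\operatorname{Im}\omega>0$, as it must.

The remaining poles are the roots of

$$
\rho(q)=1.\tag{5.7}
$$

Only finitely many lie in the strip, since $\rho$ decays along vertical lines. For simple roots, and with none on the line $\operatorname{Re}q=q_*$,

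$$
\Gamma=\sum_{\operatorname{Re}q<q_*}\frac{\mathcal N(q)}{\rho'(q)}\,\kappa^{-q}+O(\kappa^{-q_*}).\tag{5.8}
$$

For real $z$, the function $\rho$ is the Laplace transform of a positive density, so $|\rho(q)|<\rho(\operatorname{Re}q)$ off the real axis. Thus at imaginary frequency the smallest nonnegative real root dominates for $\kappa\to\infty$. By continuity, the root near $q=0$ also dominates at sufficiently small complex $\omega\tau$.

Expanding Eq. (5.4), we find

$$
\ln\rho=\Lambda q+\tfrac12\Lambda_2q^2-(1+q)\ln z+O(q^3),\qquad \Lambda_2=1+\frac{\pi^2}{12}.\tag{5.9}
$$

The root near zero is therefore

$$
q=-\frac{2i\omega\tau}{\Lambda}+\frac{2\omega^2\tau^2}{\Lambda^3}\big(\Lambda^2-2\Lambda+\Lambda_2\big)+O(\omega^3).\tag{5.10}
$$

In the diffusive limit $c(\phi)$ becomes isotropic and $H\to0$. Only the pole part of $\hat H$ survives, and at this root it equals $(z-1)/q\to\Lambda$. Then $\mathcal N/\rho'\to1$, while the amplitudes of the other roots vanish. Equations (5.8) and (5.10) now give Eq. (1.2) with the parameters (1.5). Together with Eq. (3.4), this reproduces the magnetoconductivity of AL.

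The steps come from the other roots, $q\approx(\ln z+2\pi iN)/\Lambda$ with integer $N\neq0$, which oscillate in $\ln\kappa$. For $z\to1$ and large $\Lambda$, the nearest pair has $\operatorname{Re}q\simeq2\pi^2\Lambda_2/\Lambda^3$. The oscillations are thus damped by the factor

$$
\exp\left(-\frac{2\pi^2\Lambda_2}{\Lambda^2}\,\frac{t_E}{\tau}\right).
$$

Each collision adds the variance $\Lambda_2$ to the logarithm of the stretching, and the steps merge once the accumulated spread is comparable with their spacing $\Lambda$.

## VI. CONCLUSION

We have calculated the WL magnetoconductivity of a dilute antidot array at all frequencies and for all values of $ka^2/l$. Its renormalization function is a staircase for large $\ln(l/a)$, and it takes the log-normal form in the limit of low frequency and many collisions.

Realistic dilute arrays lie on the lowest steps. For example, $a=0.5\ \mu$m, $l=5\ \mu$m and a Fermi wavelength of 40 nm give $\kappa\approx8$ and $t_E\approx0.8\tau$. In GaAs, $\omega\tau=1$ then corresponds to about 9 GHz. Equation (1.2) does not apply to such a sample. The steps are strongly rounded at this value of $l/a$, so Eq. (5.6) should be used in place of Eq. (1.4).

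We have not treated dense arrays, such as those of the experiment [11]. Nor have we treated dephasing, whose effect in the stem depends on its mechanism [6].

We close with the relation to other work. The diffraction picture of Sec. II and the criterion $\kappa\sim1$ are due to AL, whose correction from a single weak impurity is the Born limit of Eq. (4.1). The description of WL by pairs of classical paths goes back to Sieber and Richter [12]. Brouwer [4] wrote the ballistic Hikami box as the derivative of a classical propagator with respect to $t_E$, using a single Lyapunov exponent and coarse graining over the time $1/\lambda$. Our result resolves that time scale.

Hikami boxes with a scatterer attached to all four lines were studied for point scatterers in Ref. [13]. Equation (3.7) is the usual rearrangement identity of scattering theory, and out-of-time-order correlators originate in Ref. [14]. An equation of the type (4.14) was derived for Gaussian disorder by Gornyi and Mirlin [15]. Adamov, Gornyi and Mirlin [16] questioned the regularization of AL and called for a microscopic treatment of the quasiclassical Hikami box. Sections III and IV give one for the dilute array.

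Finally, Eq. (5.7) is the equation for the classical Ruelle pressure of the dilute Lorentz gas, obtained by van Beijeren and Dorfman [17]. They noted that correlated collisions modify this pressure in large systems. Such collisions belong to the omitted terms of Sec. III B, so Eq. (5.8) should be trusted only while it exceeds those terms.

## APPENDIX: BOUND ON THE CONTRIBUTION OF A ROUTE

We show that, with diffraction by the other antidots included,

$$
|\Phi_j|\le C\,\big\langle\min\big(1,\kappa_je^{bT_j}\big)\big\rangle.\tag{A1}
$$

Here $b>1$ is a numerical constant and $C$ depends only on $\max|c(\phi)/c(0)|$.

*First bound.* Let $\Pi$ and $\Pi'$ project on the apertures of the two antidots. After summation over $r$, the trace in Eq. (3.10) is an integral of the kernels of $\Pi'VJV^\dagger\Pi'$ and $\Pi'VJ^\dagger V^\dagger\Pi'$ against a bounded function. By the Cauchy–Schwarz inequality and $\|V\|\le1$, it is at most a constant times

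$$
\operatorname{Tr}\big(\Pi'V\Pi V^\dagger\Pi'\big)^2\le\operatorname{Tr}\,\Pi'V\Pi V^\dagger .
$$

The right side involves only the mean intensity, and its average is $(2a)^2e^{-T_j}k/2\pi\mathcal M_j$. With the measure (4.4), this gives the first argument of the minimum.

*Second bound.* Along any route the four lines obey Eq. (4.14), and each mirror multiplies $\Psi$ by a phase bilinear in $\xi$ and $\eta$. For $U=0$ the propagator has the constant modulus $\kappa_j/2\pi$.

By inclusion and exclusion, $U$ is the sum of a constant, of triangular functions of $\xi$, $\eta$ and $\xi\pm\eta$, and of a continuous piecewise linear function with compact support. The last function has square-integrable derivatives of every order below $3/2$, so its Fourier transform is integrable. Hence $U$ is a superposition of plane waves with a finite total weight, which we call $b-1$.

In the Dyson series in $U$, each plane wave changes the propagator only by a phase. The modulus of the full propagator is therefore at most $\kappa_je^{(b-1)T_j}/2\pi$. Restoring the weight $e^{-T_j}$ contained in the average gives the second argument of the minimum.

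Now choose $0<\beta<1/b$ and use $\min(1,x)\le x^\beta$. The average factorizes by Eq. (4.3), and $\langle t^{-\beta}e^{\beta bt}\rangle$ is finite. We obtain

$$
|\Phi_j|\le C'\kappa^\beta\big(C'\epsilon^\beta\big)^j.\tag{A2}
$$

For small $\epsilon$ this bound is summable over $j$. It shows that only $j=0$ contributes for $\kappa\lesssim1$, and that $\Gamma\to1$ for $\kappa\to0$.
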